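\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\HH}{\mathbb H^1}
\newcommand{\lv}{\underline v}
\newcommand{\uv}{\overline v}
\newcommand{\dB}{\overleftarrow{dB}}
\newcommand{\dW}{\overleftarrow{dW}}
\newcommand{\one}{\mathbf 1}
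\newcommand{\eps}{\varepsilon}
\newcommand{\nS}[1]{\|#1\|_{\cS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Quasilinear Stochastic PDEs with two obstacles:\\
Well-posedness without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish existence, uniqueness and Lipschitz dependence on the data for
quasilinear stochastic PDEs with two quasi-continuous obstacles, on an
arbitrary open set. The strict separability and the Mokobodzki condition
assumed by Denis, Matoussi and Zhang are both removed, and the conditions that
remain on the two quasi-continuous obstacles are necessary. The proof rests on
a maximum principle for backward doubly stochastic differential equations that
hold only locally.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^d$ be open. This paper deals with the stochastic partial
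differential equation (SPDE for short)
\begin{equation}\label{SPDE}
du_t+\Big[\frac12\Delta u_t+f_t(x,u_t,\nabla u_t)
+\dv g_t(x,u_t,\nabla u_t)\Big]dt+h_t(x,u_t,\nabla u_t)\cdot\dB_t=0
\end{equation}
on $[0,T]\times\cO$, with $u_T=\Psi$ and zero Dirichlet condition. The
stochastic integral is a backward one; reversing time gives the usual forward
equation. The variational theory of \eqref{SPDE} is classical
\cite{KR81,DS04,LR15}. Its link with backward doubly stochastic differential
equations (BDSDEs for short) is due to Pardoux and Peng \cite{PP94}.

Given obstacles $\lv\le\uv$, the two-obstacle problem reads formally
\begin{equation}\label{DO}
\left\{\begin{aligned}
&du+\big[\tfrac12\Delta u+f(u,\nabla u)+\dv g(u,\nabla u)\big]dt
+h(u,\nabla u)\cdot\dB_t+\nu^+-\nu^-=0,\\
&\lv\le u\le\uv,\qquad
\int(u-\lv)\,d\nu^+=\int(\uv-u)\,d\nu^-=0,\qquad u_T=\Psi,
\end{aligned}\right.
\end{equation}
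where $\nu^\pm$ are nonnegative random measures. The case of one obstacle was
solved by Matoussi and Stoica \cite{MS10} on $\R^d$, and by Denis, Matoussi and
Zhang \cite{DMZ14} on open sets. The closest earlier work is \cite{DMZ21},
where the latter authors solve \eqref{DO} on $\R^d$ under two structural
assumptions, labelled (HO)(iii) and (HO)(iv) there:
\begin{itemize}
\item[(M)] \emph{Mokobodzki condition}: the solution $z$ of some linear SPDE
with square integrable data satisfies $\lv\le z\le\uv$;
\item[(Sep)] \emph{strict separability}: $\lv\le z-\kappa$ for some constant
$\kappa>0$.
\end{itemize}
Two obstacles are also treated for $T$-monotone operators in \cite{TV22,T23},
when they belong to the energy space and are compatible with the noise. For
deterministic semilinear equations, Klimsiak and Rozkosz \cite{KRo15} and
Klimsiak \cite{K18} allow merely measurable obstacles, under separation
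conditions of Mokobodzki type.

Our purpose is to remove both (M) and (Sep). Theorem \ref{main} states that,
for obstacles which are continuous along Brownian paths, problem \eqref{DO} has
a unique solution as soon as the constraint can be met at all in the natural
class. The obstacles may touch on a random set and need no differentiability.
The equation is required on $\{\lv<\uv\}$; elsewhere $u$ is prescribed by the
constraint. The set $\cO$ is arbitrary, the noise may be infinite dimensional,
and the contraction property of \cite{DMZ21} is relaxed to stochastic
parabolicity. The solution is a monotone and Lipschitz function of the
obstacles (Theorem \ref{comp}). Under (M) alone it has finite energy, and
wherever the obstacles are locally separated it is a weak solution with Radon
reflecting measures (Theorem \ref{reg}). Under (M) and (Sep) it is the solution
of \cite{DMZ21}.

For ordinary BSDEs, the Mokobodzki condition of Cvitani\'c and Karatzas
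\cite{CK96} was removed by Hamad\`ene and Hassani \cite{HH05}, Klimsiak
\cite{K21}, and Klimsiak and Rzymowski \cite{KRz24}. From these works we borrow
the idea of solving the equation only locally; see also \cite{BKR09} for the
Skorokhod problem. Convergence of penalization without separation goes back to
Stettner \cite{St82} for Dynkin games, and \cite{K21} contains a Lipschitz
estimate in the barriers for generators independent of $Z$.

Two difficulties prevent a transfer of these results to \eqref{DO}. First, they
rely on stopping times, whereas the equation behind \eqref{DO} contains forward
and backward integrals, which cannot be stopped together. Second, $g$ and $h$
depend on $\nabla u$, and without (M) the energy of $u$ may be infinite, even
on compact sets (Example \ref{ex}). So the Picard iteration of \cite{DMZ21} is
not available. We replace stopping by the subtraction of a small parabolic
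potential, which hides the set where the equation is not under control. This
gives a maximum principle (Proposition \ref{max}) whose constant involves
neither the energy nor the reflecting measures, and which lets us penalize the
nonlinear equation directly.

Section 2 introduces the spaces and the stochastic calculus. Section 3 contains
the hypotheses and the main statements, which are proved in Sections 4 and 5.
The Appendix proves the It\^o formula and the representation of linear
equations.

\section{Preliminaries}

\subsection{Functional spaces}

Functions on $\cO$ are extended by zero. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $L^2(\R^d)$, and
$\cD_T=C^\infty([0,T])\otimes C_c^\infty(\cO)$. Let $B=(B^j)_j$ be a finite or
infinite sequence of independent Brownian motions on
$(\Omega,\mathcal F,\mathbb P)$, and let $\mathcal F^B_{t,T}$ be the completion
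of $\sigma(B_r-B_t,\ t\le r\le T)$. A \emph{field} is a function of
$(t,\omega,x)$ which is measurable for the product of the predictable
$\sigma$-field of this backward filtration with the Borel sets of $\R^d$.

We denote by $\LL$ the space of scalar or vector fields with
$\|v\|_2^2:=\E\int_0^T\|v_t\|^2dt<\infty$. We let $\HH$ be the space of fields
with $v,\nabla v\in\LL$, and $\HH_0$ the closed subspace of those with values
in $H_0^1(\cO)$. Finally, $\cH_T$ consists of the $v\in\HH_0$ which have
continuous paths in $L^2$ and satisfy $\E\sup_t\|v_t\|^2<\infty$.

\subsection{Notions from parabolic potential theory}

Let $W$ be the canonical Brownian motion in $\R^d$ under the measure
$\mathbb P^m$, whose initial distribution $m$ is Lebesgue measure. Put
$\bP=\mathbb P\otimes\mathbb P^m$ and $\bE=\E\E^m$. For a field $v$ and a set
$A\subset[0,T]\times\Omega\times\R^d$, write
\[
\hat v_t=v(t,\omega,W_t),\qquad \hat A=\{t\in[0,T]:(t,\omega,W_t)\in A\}.
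\]
In particular $\hat\cO=\{t:W_t\in\cO\}$, and
$\|v\|_2^2=\bE\int_0^T|\hat v_t|^2dt$. The set $A$ is \emph{polar} if
$\hat A=\emptyset$ a.e., and ``q.e.'' means outside a polar set.

We call a real field $v$ \emph{quasi-continuous} if $\hat v$ is a.e.\
continuous on $[0,T]$. This follows from quasi-continuity as defined in
\cite{MS10,DMZ21}. Let $\cS$ be the space of quasi-continuous fields, modulo
equality q.e., such that
\[
\nS v^2:=\bE\sup_{t\le T}|\hat v_t|^2<\infty,
\]
and let $\cS_0$ be the subspace of those vanishing q.e.\ outside $\cO$. A series
with summable norms converges uniformly along a.e.\ path, so both spaces are
Banach lattices. We have $\E\sup_t\|v_t\|^2\le\nS v^2$. An inequality between
quasi-continuous fields which holds a.e.\ holds q.e.; such inequalities, and
inclusions between the sets they define, are always meant q.e. We often use the
following immediate fact:
\begin{equation}\label{squeeze}
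\text{if $\hat v$ is continuous on $\hat\cO$ and $|v|\le v'$ q.e.\ for some
$v'\in\cS_0$, then $v\in\cS_0$.}
\end{equation}
By the classical It\^o formula, $\cS$ contains the Schwartz functions of $x$.
Hence $\pi(x):=e^{-|x|^2}\wedge\dist(x,\cO^c)$ belongs to $\cS_0$. It is
positive on $\cO$.

By a \emph{quasi-open} set we mean a set $O=\{\theta>0\}$ with $\theta$
quasi-continuous. These sets are stable under finite unions and intersections,
and $\hat O$ is a.e.\ open in $[0,T]$.

\begin{definition}\label{loc}
Let $O$ be quasi-open. A \emph{nest} of $O$ is an increasing sequence of
quasi-open sets $O_k$ whose union is $O$ up to a polar set. We write
$\xi\in\LL_{loc}(O)$ if $\one_{O_k}\xi\in\LL$ for all $k$, for some nest. We
write $u\in\HH_{loc}(O)$ if $O$ is, up to a polar set, a countable union of
quasi-open sets on each of which $u$ agrees a.e.\ with an element of $\HH$.
\end{definition}

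Two Sobolev functions have the same gradient a.e.\ on the set where they agree.
So each $u\in\HH_{loc}(O)$ has a well-defined gradient
$\nabla u\in\LL_{loc}(O)$.

\subsection{The divergence term and the doubly stochastic calculus}

The process $W$ is a Brownian motion for
$\cG_t=\sigma(W_r,r\le t)\vee\mathcal F^B_{0,T}$. By reversibility, $(W,B)$ is a
backward Brownian motion for $\sigma(W_r,t\le r\le T)\vee\mathcal F^B_{t,T}$.
For every field $v$, the process $\hat v$ is predictable for both filtrations.
The measure $\bP$ is a countable sum of probabilities, obtained by restricting
$W_0$, or $W_T$, to unit cubes. So stochastic integrals and martingale
inequalities are available in both directions. Backward integrals correspond to
Riemann sums with the integrand taken at the right endpoint. Following
\cite{LZ88,S03}, set
\[
\int_s^tG\diamond dW:=\int_s^t\hat G_r\cdot\dW_r-\int_s^t\hat G_r\cdot dW_r .
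\]
This plays the role of $-\frac12\int G*dW$ in \cite{MS10,DMZ21}. If the
components of $G$ are in $\HH$, then
\begin{equation}\label{div}
\int_s^tG\diamond dW=\int_s^t\dv G(r,W_r)\,dr .
\end{equation}
Indeed, for $G$ elementary in $(t,\omega)$ and smooth in $x$ the left side is
the covariation of $\hat G$ and $W$, and the general case follows by density.

Let $\xi=(Z,F,G,H)$ be a field with values in the Hilbert space
$\R^d\times\R\times\R^d\times\ell^2$, such that
$\int_0^T|\hat\xi_r|^2dr<\infty$ a.e. Define
\[
M_{s,t}(\xi)=\int_s^t\hat Z_r\cdot dW_r-\int_s^tG\diamond dW
-\int_s^t\hat H_r\cdot\dB_r,\qquad
I_{s,t}(\xi)=M_{s,t}(\xi)-\int_s^t\hat F_r\,dr,
\]
and let $I(\xi)$ be the continuous process $t\mapsto I_{0,t}(\xi)$. We have:
\begin{itemize}
\item[(I1)] $\bE\sup_t|I_{0,t}(\xi)|^2\le C\|\xi\|_2^2$.
\item[(I2)] If $\xi\in\LL$ and $|\theta|\le w\in\cS$, then
$\bE\sup_{s\le t}|M_{s,t}(\theta\xi)|\le C\nS w\|\xi\|_2$ and
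$\bE M_{s,t}(\theta\xi)=0$.
\item[(I3)] For a.e.\ path, $I(\xi)$ is constant on every interval on which
$\hat\xi$ vanishes $dt$-a.e.
\end{itemize}
The first two follow from the Burkholder--Davis--Gundy inequality. The third
holds because a continuous local martingale is constant wherever its bracket is.

Let $\xi\in\LL_{loc}(O)$. For a.e.\ path, each compact interval
$[s,t]\subset\hat O$ lies in some $\hat O_k$, and we set
$I_{s,t}(\xi)=I_{s,t}(\one_{O_k}\xi)$. By (I3) this depends neither on $k$ nor
on the nest. So the increments of $I(\xi)$ are defined on all intervals
contained in $\hat O$.

Introduce the bounded symmetric bilinear form
\[
Q(\xi,\xi')=Z\cdot Z'+Z\cdot G'+Z'\cdot G-H\cdot H',\qquad Q(\xi)=Q(\xi,\xi).
\]
The next lemma is a local form of the It\^o formulas of \cite{PP94,S03}. It is
proved in the Appendix.

\begin{lemma}\label{ito}
Let $w=(w^1,\dots,w^N)$ be quasi-continuous, let
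$\int_0^T|\hat\xi^i_r|^2dr<\infty$ a.e., and put $R^i=\hat w^i-I(\xi^i)$. Let
$\Phi\in C^2(\R^N)$. For a.e.\ path, on every interval $[s,t]$ on which all
$R^i$ have finite variation,
\begin{equation}\label{itof}
\begin{split}
\Phi(\hat w_t)-\Phi(\hat w_s)={}&\sum_i\Big[I_{s,t}\big(\partial_i\Phi(w)\xi^i\big)
+\int_s^t\partial_i\Phi(\hat w_r)\,dR^i_r\Big]\\
&+\frac12\sum_{i,j}\int_s^t\partial_{ij}\Phi(\hat w_r)\,
Q(\hat\xi^i_r,\hat\xi^j_r)\,dr .
\end{split}
\end{equation}
It is enough that the $R^i$ have finite variation near each time at which
$\hat w\in\supp\Phi$.
\end{lemma}

\subsection{Linear equations and potentials}

Let $\cI(\cO)$ be the set of $z\in\cH_T$ which solve, in $H^{-1}(\cO)$,
\[
dz_t+\big(\tfrac12\Delta z_t+F_t+\dv G_t\big)dt+H_t\cdot\dB_t=0
\]
for some \emph{coefficients} $(F,G,H)\in\LL$. We then write
$\xi_z=(\nabla z,F,G,H)$. Each terminal value in $L^2(\cO)$ and each choice of
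coefficients determine a unique such $z$. We put $\cI=\cI(\R^d)$. For
$\cO=\R^d$ the next statement is in \cite{MS10}; the Appendix gives a proof for
every $\cO$.

\begin{proposition}\label{rep}
Every $z\in\cI(\cO)$ has a version in $\cS_0$. For a.e.\ path,
$\hat z-I(\xi_z)$ is constant on each interval contained in $\hat\cO$.
\end{proposition}

We always use this version. For $v\in\cS$, let $J_nv\in\cI$ be the solution
with terminal value $v_T$ and coefficients $(n(v-J_nv),0,0)$. The following
averaging argument is that of \cite{EK97}.

\begin{lemma}\label{res}
If $v\in\cS$, then $J_nv\to v$ in $\cS$. If also $v\in\HH$ and $v_T=0$, then
$J_nv\to v$ in $\HH$.
\end{lemma}

\begin{proof}
With $(P_s)$ the heat semigroup,
$(J_nv)_t=\int_0^\infty ne^{-ns}P_{s\wedge(T-t)}v_{(t+s)\wedge T}\,ds$. By the
Markov property, $|\widehat{J_nv}_t-\hat v_t|\le\bE[\eta_n|\cG_t]$, where
\[
\eta_n=\sup_{t\le T}\int_0^\infty ne^{-ns}|\hat v_{(t+s)\wedge T}-\hat v_t|\,ds
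\le2\sup_{t\le T}|\hat v_t| .
\]
Since $\eta_n\to0$ a.e., Doob's inequality and dominated convergence give the
first claim. If $v_T=0$, then $J_nv=\int_0^\infty ne^{-ns}\widetilde P_sv\,ds$,
where $(\widetilde P_sv)_t=\one_{\{t+s<T\}}P_sv_{t+s}$. This is a strongly
continuous contraction semigroup on $L^2(0,T;H^1(\R^d))$, which gives the second
claim.
\end{proof}

Thus $\cI$ is dense in $\cS$. It follows that elements of $\cS$ have continuous
paths in $L^2$, so that $\cS\cap\HH_0\subset\cH_T$. The next lemma measures a
function by a potential lying above it, an idea due to Pierre \cite{P83}.

\begin{lemma}\label{pot}
For every nonnegative $\rho\in\cS$ there is $p\in\cS\cap\HH$ such that
\[
p\ge\rho,\qquad \nS p+\|\nabla p\|_2\le18\nS\rho,
\]
and $\hat p-I(\xi_p)$ is nonincreasing, where $\xi_p:=(\nabla p,0,0,0)$. We call
$p$ a \emph{potential above $\rho$}.
\end{lemma}

\begin{proof}
Let $r\in\cI$ solve the Lipschitz equation with terminal value $\rho_T$ and
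coefficients $(n(\rho-r)^+,0,0)$. Then $y=r-J_n\rho$ satisfies
$\partial_ty+\frac12\Delta y-ny+n(\rho-r)^-=0$ and $y_T=0$. Hence
$r\ge J_n\rho\ge0$. By Lemma \ref{res} we can fix $n$ so that
$\nS{(\rho-r)^+}\le\frac12\nS\rho$.

Put $A_t=n\int_0^t(\hat\rho-\hat r)^+ds$, so that
$\hat r_t+A_t=\hat r_0+\int_0^t\widehat{\nabla r}\cdot dW$. By the isometry and
It\^o's formula,
\[
\bE(A_T+\hat\rho_T)^2=\bE\hat r_0^2+\|\nabla r\|_2^2
=\bE\hat\rho_T^2+2\bE\int_0^T\hat r\,dA
\le\bE\hat\rho_T^2+2\nS\rho(\bE A_T^2)^{1/2}.
\]
So $(\bE A_T^2)^{1/2}\le2\nS\rho$ and $\|\nabla r\|_2\le3\nS\rho$. Since
$0\le\hat r_t\le\bE[A_T+\hat\rho_T|\cG_t]$, we also get $\nS r\le6\nS\rho$.

Now start from $\rho^0=\rho$, let $r^k$ be associated with $\rho^k$ in this way,
and put $\rho^{k+1}=(\rho^k-r^k)^+$. Then $\nS{\rho^k}\le2^{-k}\nS\rho$ and
$\rho\le r^0+\dots+r^k+\rho^{k+1}$. The sum $p=\sum_kr^k$ has the stated
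properties.
\end{proof}

\section{Hypotheses and main result}

\subsection{Hypotheses}

For each $(y,\zeta)\in\R\times\R^d$, the coefficients $f(y,\zeta)$,
$g(y,\zeta)$, $h(y,\zeta)$ are fields with values in $\R$, $\R^d$, $\ell^2$,
vanishing outside $\cO$. We set
\[
\Xi(y,\zeta)=\big(\zeta,f(y,\zeta),g(y,\zeta),h(y,\zeta)\big),\qquad
\Xi^0=\Xi(0,0),\qquad\Xi[u]=\Xi(u,\nabla u).
\]

\noindent\textbf{Assumption (H).} There are constants $0<\lambda\le1\le\Lambda$
such that, identically,
\begin{itemize}
\item[(i)] $|\Xi(y,\zeta)-\Xi(y',\zeta')|\le\Lambda(|y-y'|+|\zeta-\zeta'|)$;
\item[(ii)] $|\zeta-\zeta'|^2+2(\zeta-\zeta')\cdot(g(y,\zeta)-g(y,\zeta'))
-|h(y,\zeta)-h(y,\zeta')|^2\ge\lambda|\zeta-\zeta'|^2$.
\end{itemize}

\noindent\textbf{Assumption (HD2).} $\Psi\in L^2(\cO)$ and $\Xi^0\in\LL$.

\medskip
\noindent\textbf{Assumption (O).} The obstacles are fields with values in
$[-\infty,+\infty]$, set equal to $0$ outside $\cO$. With $L_t=\lv(t,W_t)$ and
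$U_t=\uv(t,W_t)$:
\begin{itemize}
\item[(i)] $L$ and $U$ are a.e.\ continuous on $\hat\cO$;
\item[(ii)] $\lv\le\uv$ q.e.\ and $\lv_T\le\Psi\le\uv_T$ a.e.;
\item[(iii)] $\lv^+$ and $\uv^-$ belong to $\cS_0$.
\end{itemize}

\begin{remark}
If $g,h$ are Lipschitz in $\zeta$ with constants $\alpha,\beta$ and
$2\alpha+\beta^2<1$, as in \cite{DMZ21}, then (H)(ii) holds with
$\lambda=1-2\alpha-\beta^2$. Since $g$ need not be small, (H) also covers
bounded uniformly elliptic operators in divergence form, which may be random,
time dependent and nonsymmetric.
\end{remark}

\begin{remark}\label{nec}
Given (O)(i), conditions (ii) and (iii) are necessary for the existence of any
$u\in\cS_0$ between the obstacles with $u_T=\Psi$. This follows from
\eqref{squeeze}, since $\lv^+,\uv^-\le|u|$. For the same reason (M) implies
(iii). For $\cO=\R^d$, condition (iii) just says that
$\bE\sup_t[(L_t^+)^2+(U_t^-)^2]<\infty$. The continuity assumption of
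\cite{DMZ21} is written for fixed $x$, but it is used in the form (O)(i), for
instance in the proof of Lemma 4 there. We read it in that form, which is the
one of \cite{MS10}.
\end{remark}

\subsection{The notion of solution}

Let $D=\{\lv<\uv\}\subset\cO$. This set is quasi-open, being defined by
$\pi\cdot(\arctan\uv-\arctan\lv)>0$.

\begin{definition}\label{sol}
A \emph{solution} of \eqref{DO} is a triple $(u,K^+,K^-)$ such that, with
$Y=\hat u$:
\begin{itemize}
\item[(i)] $u\in\cS_0\cap\HH_{loc}(D)$, $\lv\le u\le\uv$ q.e., and $u_T=\Psi$;
\item[(ii)] $K^\pm$ are nonnegative random measures on $\hat D$, without atoms
and finite on compact subsets;
\item[(iii)] for a.e.\ path and every $[s,t]\subset\hat D$,
\begin{equation}\label{BDSDE}
\begin{split}
Y_s={}&Y_t+\int_s^t\hat f_r\,dr+\int_s^tg\diamond dW+\int_s^t\hat h_r\cdot\dB_r\\
&-\int_s^t\nabla u(r,W_r)\cdot dW_r+K^+([s,t])-K^-([s,t]),
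\end{split}
\end{equation}
where $f,g,h$ are evaluated at $(u,\nabla u)$; that is,
$d(Y-I(\Xi[u]))=dK^--dK^+$;
\item[(iv)] $\int(Y-L)\,dK^+=\int(U-Y)\,dK^-=0$ a.e.
\end{itemize}
The \emph{reflecting measures} are defined by
$\nu^\pm(\varphi)=\E^m\int\varphi(t,W_t)\,K^\pm(dt)$ for Borel $\varphi\ge0$.
\end{definition}

The measures $\nu^\pm$ do not charge polar sets, and (iv) is the Skorokhod
condition in \eqref{DO}. If $\cO=\R^d$ and $L_t<U_t$ for all $t$, then
$\hat D=[0,T]$ and \eqref{BDSDE} is the usual doubly reflected BDSDE on the
whole interval.

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume {\rm(H)}, {\rm(HD2)} and {\rm(O)(i)}. Problem \eqref{DO} has a solution
if and only if {\rm(O)(ii)} and {\rm(O)(iii)} hold. The solution is then unique,
$u$ is the limit in $\cS$ of the penalized solutions of Section \ref{pen}, and
\begin{equation}\label{apriori}
\nS u\le C\big(\|\Psi\|+\|\Xi^0\|_2+\nS{\lv^+}+\nS{\uv^-}\big),
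\end{equation}
where $C$ depends only on $\lambda$, $\Lambda$ and $T$.
\end{theorem}

Separation assumptions now serve only to give more regularity.

\begin{theorem}\label{reg}
Assume {\rm(H)}, {\rm(HD2)} and {\rm(O)}.
\begin{itemize}
\item[(a)] Fix the obstacles. If $u\in\cH_T$ for one admissible choice of
$(\Psi,f,g,h)$, then $u\in\cH_T$ for every such choice. This is the case if
$\lv\le z\le\uv$ for some $z\in\cI(\cO)$, and then
\[
\E\int(z-\lv)\,d\nu^++\E\int(\uv-z)\,d\nu^-<\infty .
\]
\item[(b)] Let $\cV\subset\cO$ be open, $0\le t_0<t_1\le T$, $z\in\cI(\cO)$ and
$\kappa>0$. Let $\Gamma$ be the event that $\lv+\kappa\le z\le\uv-\kappa$ a.e.\
on $[t_0,t_1]\times\cV$. Almost surely on $\Gamma$, we have
$u\in L^2(t_0,t_1;H^1_{loc}(\cV))$, and $\nu^\pm$ are Radon measures on
$[t_0,t_1]\times\cV$. For each $\varphi\in\cD_T$ with spatial support in $\cV$,
almost surely on $\Gamma$ and for $t_0\le s\le t\le t_1$,
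\begin{equation}\label{weak}
\begin{split}
&(u_s,\varphi_s)-(u_t,\varphi_t)+\int_s^t\Big[(u_r,\partial_r\varphi_r)
+\frac12(\nabla u_r,\nabla\varphi_r)\Big]dr\\
&\quad=\int_s^t\big[(f_r,\varphi_r)-(g_r,\nabla\varphi_r)\big]dr
+\int_s^t(h_r,\varphi_r)\cdot\dB_r
+\int_{[s,t]\times\cO}\varphi\,d(\nu^+-\nu^-),
\end{split}
\end{equation}
where $f,g,h$ are evaluated at $(u,\nabla u)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(H)}, {\rm(HD2)}, {\rm(O)} and one of the following:
\begin{itemize}
\item[(a)] $\lv+\kappa\le z\le\uv$ on $\cO$, for some $z\in\cI(\cO)$ and
$\kappa>0$;
\item[(b)] almost surely, $\lv,\uv$ are real continuous functions on
$[0,T]\times\cO$ and $\lv<\uv$ there.
\end{itemize}
Then $\nu^\pm$ are Radon measures on $[0,T]\times\cO$, and \eqref{weak} holds
for all $\varphi\in\cD_T$ and $0\le s\le t\le T$. In case {\rm(a)} we also have
$u\in\cH_T$ and $\E\nu^+([0,T]\times\cO)<\infty$.
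\end{corollary}

\begin{remark}
Case (a) with $\cO=\R^d$ contains the setting of \cite[Theorem 4]{DMZ21}. The
solution built there lies in $\cS\cap\cH_T$ and satisfies \eqref{BDSDE} on
$[0,T]$, so it coincides with ours. The definition of a solution in
\cite{DMZ21} also asks that $\nu^-$ have finite total mass. We do not claim
this, and it can fail: if $\lv=-1$, $\uv=0$, $\Psi=0$, $g=0$, $h=0$ and
$0\le f\in L^2(\R^d)\setminus L^1(\R^d)$, then $u=0$ and $\nu^-=f\,dt\,dx$.
\end{remark}

The next example shows that the local form of Definition \ref{sol} cannot be
avoided.

\begin{example}\label{ex}
Take $\cO=\R^2$ and $f,g,h$ equal to zero. Let $\theta\in C_c^\infty((0,1))$ be
a mollified tent function, such that $\{\theta''>0\}$ and $\{\theta''<0\}$ have
disjoint closures. For $a>0$ put
\[
\Psi(x)=\sum_{k\ge1}k^{-a}\,\theta\big(\log(1/|x|)-k\big),\qquad\Psi(0)=0 .
\]
This function is continuous, compactly supported, and smooth off the origin. Let
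\[
\lv=\Psi-\dist(\cdot,\{\Delta\Psi<0\}),\qquad
\uv=\Psi+\dist(\cdot,\{\Delta\Psi>0\}).
\]
Then (O) holds, and the obstacles touch only on the polar set $\{x=0\}$. By
It\^o's formula the solution is $u=\Psi$, with
$\nu^\pm=\frac12(\Delta\Psi)^\mp dt\,dx$. Up to positive constants,
$\|\nabla\Psi\|^2=\sum k^{-2a}$ and $\int(\Delta\Psi)^\pm dx=\sum k^{-a}$. For
$a=1$, condition (M) holds with $z=\Psi$, but neither $\nu^+$ nor $\nu^-$ is
locally finite near $x=0$. For $a=1/2$, the energy is infinite near $x=0$, so
(M) fails by Theorem \ref{reg}.
\end{example}

\section{Proof of Theorem \ref{main}}

Necessity was noted in Remark \ref{nec}, so we assume (O) from now on. The
hypotheses are invariant under the change of $(u,\Psi,\lv,\uv,\Xi(y,\zeta))$
into $(-u,-\Psi,-\uv,-\lv,-\Xi(-y,-\zeta))$. The words ``by symmetry'' refer to
this change.

\subsection{A maximum principle}

Let $\delta(\xi)$ be the distance from $\xi$ to the closed cone
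$\{\xi':Q(\xi')\ge\lambda\Lambda^{-2}|\xi'|^2\}$. The function $\delta$ is
$1$-Lipschitz and vanishes at $0$. By (H), the cone contains
$\Xi(y,\zeta)-\Xi(y,\zeta')$, so that
\begin{equation}\label{cone}
\delta\big(\Xi(y,\zeta)-\Xi(y',\zeta')\big)\le\Lambda|y-y'| .
\end{equation}
Write $\xi=\xi'+\xi''$ with $\xi'$ in the cone and $|\xi''|\le2\delta(\xi)$.
Young's inequality then gives
\begin{equation}\label{coer}
Q(\xi)\ge c_0|\xi|^2-c_1\delta(\xi)^2
\end{equation}
for some $c_0,c_1>0$. In this subsection all constants depend only on
$\lambda,\Lambda,T$.

\begin{lemma}\label{energy}
Let $w\in\cS$ and $\xi,\gamma\in\LL$. Suppose that $R=\hat w-I(\xi)$ is
nondecreasing on every interval on which $\hat w>0$, and that
$\delta(\xi)\le\Lambda w+\gamma$ a.e.\ on $\{w>0\}$. Then
\[
\nS{w^+}^2+\|\one_{\{w>0\}}\xi\|_2^2+\bE\int_{\{\hat w>0\}}\hat w\,dR
\le C\big(\|w_T^+\|^2+\|\gamma\|_2^2\big).
\]
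\end{lemma}

\begin{proof}
Take $\Phi_k\in C^2(\R)$, vanishing on $(-\infty,1/k]$, with
$0\le\Phi_k''\uparrow2\cdot\one_{(0,\infty)}$. Lemma \ref{ito} applies to
$\Phi_k(\hat w)$ on all of $[0,T]$. Let $k\to\infty$, using monotone convergence
for the integral in $dR$ and dominated convergence for the other integrals.
With $\bar\xi=\one_{\{w>0\}}\xi$ we obtain
\[
(\hat w_t^+)^2+\int_t^TQ\big(\bar\xi(r,W_r)\big)dr+2\int_t^T\hat w^+dR
=(\hat w_T^+)^2-2I_{t,T}(w^+\bar\xi).
\]
By \eqref{coer} and Young's inequality,
\[
\begin{split}
&(\hat w_t^+)^2+\frac{c_0}2\int_t^T|\bar\xi(r,W_r)|^2dr+2\int_t^T\hat w^+dR\\
&\qquad\le(\hat w_T^+)^2+C\int_t^T\big[(\hat w_r^+)^2+\hat\gamma_r^2\big]dr
-2M_{t,T}(w^+\bar\xi).
\end{split}
\]
By (I2) the last term has integral zero. Gronwall's lemma then bounds
$\|w^+\|_2^2$, $\|\bar\xi\|_2^2$ and $\bE\int\hat w^+dR$ as claimed. Finally,
take the supremum in $t$ before integrating. By (I2) the last term contributes
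at most $\frac12\nS{w^+}^2+C\|\bar\xi\|_2^2$, which concludes the proof.
\end{proof}

In the next statement nothing is assumed about the dynamics of $w$ on
$\{w\le\rho\}$, or about the growth of $\xi$ near that set.

\begin{proposition}\label{max}
Let $w,\rho\in\cS$ with $\rho\ge0$, and put $O=\{w>\rho\}$. Let
$\xi\in\LL_{loc}(O)$ and $\gamma\in\LL$. Suppose that $\hat w-I(\xi)$ is
nondecreasing on every interval contained in $\hat O$, and that
$\delta(\xi)\le\Lambda w+\gamma$ a.e.\ on $O$. Then
\[
\nS{w^+}\le C\big(\|w_T^+\|+\nS\rho+\|\gamma\|_2\big).
\]
\end{proposition}

\begin{proof}
Let $O_k=\{\theta_k>0\}$ be a nest with $\one_{O_k}\xi\in\LL$, and set
\[
\rho_k=(w-\rho)^+\Big(1-k\sum_{i\le k}\theta_i^+\Big)^+ .
\]
These fields belong to $\cS$ and decrease to $0$ q.e. By Dini's lemma and
dominated convergence, $\nS{\rho_k}\to0$. Let $p_k$ be a potential above
$\rho+\rho_k$. Outside $O_k$ we have $p_k\ge\rho+(w-\rho)^+\ge w$, so
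$\{w>p_k\}\subset O_k$.

Put $\xi_k=\one_{O_k}\xi-\xi_{p_k}\in\LL$. On an interval where
$\hat w>\hat p_k$, the process $\hat w-\hat p_k-I(\xi_k)$ has the increments of
$(\hat w-I(\xi))-(\hat p_k-I(\xi_{p_k}))$, so it is nondecreasing. Moreover, on
$\{w>p_k\}$,
\[
\delta(\xi_k)\le\Lambda(w-p_k)+\big(\gamma+\Lambda p_k+|\nabla p_k|\big).
\]
Lemmas \ref{energy} and \ref{pot} give
\[
\nS{w^+}\le\nS{(w-p_k)^+}+\nS{p_k}
\le C\big(\|w_T^+\|+\|\gamma\|_2+\nS{\rho+\rho_k}\big),
\]
and we let $k\to\infty$.
\end{proof}

\subsection{Approximation by penalization}\label{pen}

Under (H) and (HD2), equation \eqref{SPDE} is monotone and coercive in
$H_0^1(\cO)\subset L^2(\cO)\subset H^{-1}(\cO)$, with Lipschitz coefficients. It
therefore has a unique solution in $\cH_T$; see \cite{KR81} or
\cite[Theorem 4.2.4]{LR15}. As $\lv^+,\uv^-\in\LL$, the same is true when $f$ is
replaced by $f+n(\lv-y)^+-n(y-\uv)^+$, for $n\ge0$. Let $u^n\in\cI(\cO)$ be the
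corresponding solution, and put
\[
b_n=n(\lv-u^n)^+-n(u^n-\uv)^+,\qquad e_n=(\lv-u^n)^++(u^n-\uv)^+ .
\]
By Proposition \ref{rep} and \eqref{squeeze}, we have $u^n,e_n\in\cS_0$ and
\begin{equation}\label{peneq}
d\big(\hat u^n-I(\Xi[u^n])\big)=-\hat b_n\,dt
\quad\text{on intervals contained in }\hat\cO .
\end{equation}
Since $\lv\le\uv$, we have $b_n^+=n(\lv-u^n)^+$ and $b_n^-=n(u^n-\uv)^+$.

The next lemma reflects the known fact that $u^n$ solves the problem with
obstacles $\lv\wedge u^n$ and $\uv\vee u^n$; see for instance \cite{KRz26}.

\begin{lemma}\label{cauchy}
For all $n,l$, we have $\nS{u^n-u^l}\le C(\nS{e_n}+\nS{e_l})$.
\end{lemma}

\begin{proof}
Let $w=u^n-u^l$ and $\rho=e_n+e_l$. The set $\{w>\rho\}$ lies in $\cO$. On it,
$u^n>u^l+e_l\ge\lv$ and $u^l<u^n-e_n\le\uv$, hence $b_n\le0\le b_l$. By
\eqref{peneq} and \eqref{cone}, Proposition \ref{max} applies with
$\xi=\Xi[u^n]-\Xi[u^l]$ and $\gamma=0$. Then exchange $n$ and $l$.
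\end{proof}

\subsection{The fundamental lemma}

\begin{lemma}\label{fund}
$\nS{e_n}\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove that $(u^n-\uv)^+\to0$ in $\cS$.

\emph{Step 1. The claim holds if $u^n\le u^*$ for all $n$, with $u^*\in\cS_0$.}
Put $\phi=\uv\wedge(u^*\vee\lv^+)$. By \eqref{squeeze}, $\phi\in\cS_0$.
Moreover $\phi\ge\lv$ and $(u^n-\uv)^+=(u^n-\phi)^+$; in particular
$\phi_T\ge\Psi$.

Fix $j$ and let $z=J_j\phi$. Let $y\in\cI$ have terminal value $0$, and as
coefficients the last three components of $\Xi[z]-\xi_z$. Put $y^n=y-J_ny$. By
Lemma \ref{res}, $y^n\to0$ in $\cS$ and in $\HH$. The field $z+y^n\in\cI$ has
terminal value $\phi_T$, and
\[
\xi_{z+y^n}=\Xi[z]+(\nabla y^n,-ny^n,0,0).
\]
Set
\[
w=u^n-z-y^n,\qquad\rho=|\phi-z|+|y^n|,\qquad
\xi=\Xi[u^n]-\Xi[z]-(\nabla y^n,0,0,0).
\]
Then $w_T\le0$, and $d(\hat w-I(\xi))=-(\hat b_n+n\hat y^n)dt$ on intervals
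contained in $\hat\cO$. On $\{w>\rho\}$ we have
$u^n-\phi>y^n+|y^n|\ge(y^n)^+$. So this set lies in $\cO$, and on it
\[
b_n+ny^n=-n(u^n-\phi)+ny^n\le0 .
\]
By \eqref{cone}, $\delta(\xi)\le\Lambda|w|+\Lambda|y^n|+|\nabla y^n|$. Since
$(u^n-\phi)^+\le w^++\rho$, Proposition \ref{max} gives
\[
\nS{(u^n-\uv)^+}\le C\big(\nS{\phi-J_j\phi}+\nS{y^n}+\|\nabla y^n\|_2\big),
\]
with $C$ independent of $n$ and $j$. Let $n\to\infty$, then $j\to\infty$.

\emph{Step 2. Such a $u^*$ exists.} Let $\tilde u^n$ and
$\tilde b_n=n(\lv-\tilde u^n)^+$ correspond to the obstacles $\lv$ and $+\infty$
on $\cO$, which also satisfy (O). We have $b_n\le\tilde b_n$ on
$\{u^n>\tilde u^n\}$, and $\tilde b_n\le\tilde b_{n+1}$ on
$\{\tilde u^n>\tilde u^{n+1}\}$. By \eqref{peneq}, \eqref{cone} and Proposition
\ref{max} with $\rho=\gamma=0$,
\[
u^n\le\tilde u^n\le\tilde u^{n+1}.
\]
In particular $\tilde u^n\ge\tilde u^0\in\cS_0$, so the symmetric form of Step 1
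gives $(\lv-\tilde u^n)^+\to0$ in $\cS$. The upper constraint is never violated
by $\tilde u^n$. By Lemma \ref{cauchy}, $\tilde u^n$ converges in $\cS_0$, and
its limit is a suitable $u^*$.
\end{proof}

By Lemmas \ref{cauchy} and \ref{fund}, $u^n$ converges in $\cS$ to some
$u\in\cS_0$, with $\lv\le u\le\uv$ and $u_T=\Psi$.

\subsection{Convergence of the gradients}

Pass to a subsequence, relabelled $(u^j,b_j)_{j\ge1}$, such that
$\sum_j2^j\nS{u^j-u}<\infty$. We now combine uniform convergence with local
bounds on the penalization terms, in the spirit of \cite{BM92}.

\begin{lemma}\label{grad}
We have $u\in\HH_{loc}(D)$, and there is a nest $(D_l)$ of $D$ such that
$\one_{D_l}\nabla u^j\to\one_{D_l}\nabla u$ in $\LL$ for every $l$.
\end{lemma}

\begin{proof}
We have $D=\{u>\lv\}\cup\{u<\uv\}$. By symmetry, it is enough to write
$\{u>\lv\}$ as a countable union of quasi-open sets on each of which $u$ agrees
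with an element of $\HH$ whose gradient is the $\LL$-limit of $\nabla u^j$
there. Finite unions then give the nest.

\emph{Step 1. Choice of the sets.} Let $\phi=\lv\vee(u-\pi)\in\cS_0$, so that
$\{u>\phi\}=\{u>\lv\}$. Put
\[
\rho=|u|+|\phi|+\sum_j2^j|u^j-u|\in\cS,\qquad\phi_k=\phi+2(\rho-k)^+ .
\]
Choose $z_k\in\cI$ with $\nS{z_k-\phi_k}\le2^{-k}$, and a potential $p_k$ above
$|z_k-\phi_k|$. Then $q_k=z_k+p_k\ge\phi_k$ and $\sum_k\nS{q_k-\phi_k}<\infty$,
so $q_k\to\phi$ q.e. Hence $\{u>\lv\}$ is the union of the sets
$\{u>q_k+3\eta\}$, where $k$ and $1/\eta$ range over the positive integers.

Fix $k$ and $\eta$, and write $q=q_k$ and $O=\{u>q+3\eta\}$. Constants may now
depend on everything except the indices $i,j$. At a point where $u>q$, or where
some $u^i>q$, we have $2(\rho-k)^+<\rho$, hence $\rho<2k$. Therefore
\begin{equation}\label{unif}
|u^j-u|\le2k\,2^{-j}\quad\text{for all $j$, on }\
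\{u>q\}\cup\bigcup_i\{u^i>q\}.
\end{equation}

\emph{Step 2. Local bounds.} Let
\[
a^j=u^j-q,\qquad\xi^j=\Xi[u^j]-\xi_{z_k}-\xi_{p_k},\qquad
R^j=\hat a^j-I(\xi^j).
\]
On $\{a^j>0\}$ we have $u^j>\phi$, so this set lies in $\cO$ and $b_j\le0$ on it.
Thus $R^j$ is nondecreasing on intervals where $\hat a^j>0$. By \eqref{cone},
\[
\delta(\xi^j)\le\Lambda|a^j|+\Lambda|q|+|\Xi^0|+|\xi_{z_k}+\xi_{p_k}| .
\]
Since $a_T^j=\Psi-q_T$ does not depend on $j$, Lemma \ref{energy} gives
\begin{equation}\label{locb}
\sup_j\Big[\nS{(a^j)^+}^2+\|\one_{\{a^j>0\}}\xi^j\|_2^2
+\bE\int(\hat a^j)^+dR^j\Big]<\infty .
\end{equation}

\emph{Step 3. The Cauchy property.} Let $\chi:\R\to[0,1]$ be smooth, equal to
$0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Let
$\Phi(a,a')=\chi(a)\chi(a')(a-a')^2$, and put $\eps=2^{-i}+2^{-j}$. By
\eqref{unif}, at the point $(a^i,a^j)$,
\[
|\nabla\Phi|+\left|D^2\Phi-2\chi(a^i)\chi(a^j)
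\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\right|
\le C\eps\,\one_{\{a^i\wedge a^j\ge\eta\}} .
\]
In particular $|\nabla\Phi|\le C\eps\,(a^i\wedge a^j)^+$.

Lemma \ref{ito} applies to $\Phi(\hat a^i,\hat a^j)$ on $[0,T]$. This process is
nonnegative at time $0$ and vanishes at time $T$. Integrate \eqref{itof} with
respect to $\bP$. The stochastic integrals disappear by (I2). By \eqref{locb},
the other first order terms and the error in $D^2\Phi$ contribute at most
$C\eps$. Hence
\[
\bE\int_0^T\chi(\hat a^i)\chi(\hat a^j)\,Q(\hat\xi^i-\hat\xi^j)\,dr\le C\eps .
\]
Now $\xi^i-\xi^j=\Xi[u^i]-\Xi[u^j]$. By \eqref{unif}, $a^j\ge2\eta$ on $O$ as soon
as $2k\,2^{-j}\le\eta$. So \eqref{cone} and \eqref{coer} give, for large $i,j$,
\[
c_0\|\one_O(\nabla u^i-\nabla u^j)\|_2^2\le C\eps+c_1\Lambda^2\|u^i-u^j\|_2^2 .
\]
Thus $\one_O\nabla u^j$ converges in $\LL$.

By \eqref{locb}, $u^j\vee q=q+(a^j)^+$ is bounded in $\HH$. So $u\vee q\in\HH$,
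and $\nabla(u^j\vee q)\to\nabla(u\vee q)$ weakly in $\LL$. On $O$ we have
$u=u\vee q$, and $u^j=u^j\vee q$ for large $j$. The limit of $\one_O\nabla u^j$ is
therefore $\one_O\nabla(u\vee q)$.
\end{proof}

\subsection{End of the proof of existence}

By Lemma \ref{grad} and (H)(i), $\one_{D_l}\Xi[u^j]\to\one_{D_l}\Xi[u]$ in $\LL$.
By (I1) and a diagonal extraction we may assume that, for a.e.\ path and every
$l$,
\[
\hat u^j\to Y:=\hat u\quad\text{and}\quad
I(\one_{D_l}\Xi[u^j])\to I(\one_{D_l}\Xi[u])\quad\text{uniformly on }[0,T].
\]
Fix such a path. Every $[s,t]\subset\hat D$ lies in some $\hat D_l$, so
\eqref{peneq} and (I3) give
\begin{equation}\label{limb}
\int_s^t\hat b_j\,dr\longrightarrow Y_s-Y_t+I_{s,t}(\Xi[u]).
\end{equation}

Divide $[s,t]$ into finitely many compact intervals, on each of which either
$Y>L$ throughout or $Y<U$ throughout. By uniform convergence, for large $j$ we
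have $\hat b_j^+=0$ on the intervals of the first kind, and $\hat b_j^-=0$ on
those of the second kind. So \eqref{limb} shows that the two limits
\begin{equation}\label{limK}
K^\pm([s,t]):=\lim_j\int_s^t\hat b_j^\pm\,dr
\end{equation}
exist separately. They are finite, nonnegative, additive and continuous in
$(s,t)$, so they define measures as in Definition \ref{sol}(ii). Relation
\eqref{limb} is now \eqref{BDSDE}. The measure $K^+$ vanishes on every compact
interval where $Y>L$, hence on the open set $\{Y>L\}$. Likewise $K^-$ vanishes
on $\{Y<U\}$. Thus $(u,K^+,K^-)$ is a solution.

To obtain \eqref{apriori}, apply Proposition \ref{max} with $w=u$, $\rho=\lv^+$,
$\xi=\Xi[u]$ and $\gamma=|\Xi^0|$, and use symmetry.

\subsection{Comparison theorem and uniqueness}

\begin{theorem}\label{comp}
For $i=1,2$, let $(u^i,K^{i,+},K^{i,-})$ be a solution for data
$(\Psi^i,f^i,g^i,h^i,\lv^i,\uv^i)$ satisfying {\rm(H)}, {\rm(HD2)} and {\rm(O)}.
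Let $\rho\in\cS$ and $\gamma\in\LL$ be nonnegative. Assume that
\[
\lv^1\le\lv^2+\rho,\qquad\uv^1\le\uv^2+\rho,
\]
and that, a.e.\ on $\{\lv^2<\uv^2\}$,
\[
\big[(f^1-f^2)^++|g^1-g^2|+|h^1-h^2|\big](u^2,\nabla u^2)\le\gamma .
\]
Then, with $C$ depending only on $\lambda,\Lambda,T$,
\[
\nS{(u^1-u^2)^+}\le C\big(\|(\Psi^1-\Psi^2)^+\|+\nS\rho+\|\gamma\|_2\big).
\]
In particular $u^1\le u^2$ if $g^1=g^2$, $h^1=h^2$, and the other data are
ordered.
\end{theorem}

\begin{proof}
Let $w=u^1-u^2$ and $O=\{w>\rho\}$. On $O$,
\[
u^1>u^2+\rho\ge\lv^1,\qquad u^2<u^1-\rho\le\uv^2 .
\]
So $O\subset\{\lv^i<\uv^i\}$ for $i=1,2$, and neither $K^{1,+}$ nor $K^{2,-}$
charges $\hat O$. On $O$ put
\[
a=(f^1-f^2)^-(u^2,\nabla u^2),\qquad\xi=\Xi^1[u^1]-\Xi^2[u^2]+(0,a,0,0).
\]
Intersecting the two nests with $O$ shows that $\xi\in\LL_{loc}(O)$. On
intervals contained in $\hat O$,
\[
d(\hat w-I(\xi))=dK^{1,-}+dK^{2,+}+\hat a\,dt\ge0 .
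\]
Finally $|\xi-(\Xi^1[u^1]-\Xi^1[u^2])|\le\gamma$, so
$\delta(\xi)\le\Lambda w+\gamma$ on $O$ by \eqref{cone}. Proposition \ref{max}
gives the estimate.
\end{proof}

By Theorem \ref{comp}, two solutions with the same data have the same $u$, and
hence the same gradient on $D$. Equation \eqref{BDSDE} then determines
$K^+-K^-$. The measures $K^+$ and $K^-$ are carried by the disjoint sets
$\hat D\cap\{Y=L\}$ and $\hat D\cap\{Y=U\}$, so each of them is determined. This
completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{reg}}

We keep the subsequence for which \eqref{limK} holds. For a.e.\ path, the
measures $\hat b_j^\pm dt$ then converge weakly to $K^\pm$ on each compact
interval contained in $\hat D$.

\subsection{Finite energy}

Suppose that $(u',K'^+,K'^-)$ solves the problem with the same obstacles and
data $(\Psi',\Xi')$, and that $u'\in\cH_T$. Let $p_j$ be a potential above $e_j$,
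and put
\[
w^j=u^j-u'-p_j,\qquad\xi^j=\Xi[u^j]-\Xi'[u']-\xi_{p_j}\in\LL .
\]
On $\{w^j>0\}$ we have $u^j>u'\ge\lv$ and $u'<u^j-e_j\le\uv$. So this set lies
in $D$, and neither $b_j^+$ nor $K'^-$ acts on it. Hence
$d(\hat w^j-I(\xi^j))\ge\hat b_j^-dt$ on intervals where $\hat w^j>0$. Also
\[
\delta(\xi^j)\le\Lambda|w^j|+\Lambda p_j+|\nabla p_j|+|\Xi[u']-\Xi'[u']| .
\]
Lemma \ref{energy} gives
\[
\sup_j\Big[\|\nabla(w^j)^+\|_2^2+\bE\int_0^T(\hat w^j)^+\hat b_j^-\,dt\Big]
<\infty .
\]
Since $0\le(w^j)^+\le(u^j-u')^+$, the field $(w^j)^+$ belongs to $\HH_0$. It
converges to $(u-u')^+$ in $\cS$, hence uniformly along a.e.\ path for a further
subsequence. Weak compactness gives $(u-u')^+\in\HH_0$. By \eqref{limK} and
Fatou's lemma,
\[
\E\int(\uv-u')\,d\nu^-=\bE\int(\hat u-\hat u')^+dK^-<\infty .
\]
By symmetry, $u\in\cS\cap\HH_0\subset\cH_T$ and $\E\int(u'-\lv)\,d\nu^+<\infty$.

If $z\in\cI(\cO)$ lies between the obstacles, then by Proposition \ref{rep} the
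triple $(z,0,0)$ is the solution for the terminal value and coefficients of $z$.
We may thus take $u'=z$. This proves (a).

\subsection{The weak formulation}

Let $\sigma$ be the smallest $r\in[t_0,t_1]$ such that
$\lv+\kappa\le z\le\uv-\kappa$ a.e.\ on $[r,t_1]\times\cV$. Then
$\Gamma=\{\sigma=t_0\}$. The process $\iota_r=\one_{\{\sigma\le r<t_1\}}$ is
adapted to the backward filtration and right-continuous, hence predictable for
it.

Let $\psi\in C_c^\infty(\cV)$, $w=u^j-z$ and
$\xi=\Xi[u^j]-\xi_z=(\nabla w,F,G,H)$. The It\^o formula for the squared norm
\cite[Theorem 4.2.5]{LR15}, applied to $\psi w$, gives
\[
\begin{split}
&\E\|\psi w_\sigma\|^2
+\E\int_\sigma^{t_1}\!\!\int\psi^2\big(Q(\xi)-2wb_j\big)\,dx\,dr\\
&\qquad=\E\|\psi w_{t_1}\|^2+2\E\int_\sigma^{t_1}\!\!\int\psi w
\big(\psi F-\nabla\psi\cdot(\nabla w+2G)\big)\,dx\,dr .
\end{split}
\]
We have $-wb_j\ge\kappa|b_j|$ a.e.\ on $[\sigma,t_1]\times\cV$. Moreover
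$\delta(\xi)\le\Lambda|w|+|\Xi[z]-\xi_z|$, and $w$ is bounded in $\cS$ uniformly
in $j$. By \eqref{coer} and Young's inequality,
\begin{equation}\label{cacc}
\sup_j\E\int_\sigma^{t_1}\!\!\int\psi^2\big(|\nabla u^j|^2+|b_j|\big)\,dx\,dr
<\infty .
\end{equation}

Let $\cV'$ be open and relatively compact in $\cV$. By \eqref{cacc},
$\iota u\in L^2(\Omega\times[0,T];H^1(\cV'))$. Its gradient is the weak limit of
$\iota\nabla u^j$, so by Lemma \ref{grad} it agrees with the gradient of
Definition \ref{loc}. On $\Gamma$, for a.e.\ path, (O)(i) shows that every
$r\in[t_0,t_1]$ with $W_r\in\cV$ belongs to $\hat D$. So \eqref{limK},
\eqref{cacc} and Fatou's lemma give
\[
\E\big[\one_\Gamma\,\nu^\pm([t_0,t_1]\times\cV')\big]<\infty .
\]

Now let $\cV'$ contain the spatial support of $\varphi$, and put
\[
\bar\xi=\iota\one_{\cV'}\Xi[u]\in\LL,\qquad
\xi_\varphi=(\nabla\varphi,-\partial_t\varphi-\tfrac12\Delta\varphi,0,0).
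\]
On $\Gamma$, for $t_0\le s\le t\le t_1$,
\[
Y_t\hat\varphi_t-Y_s\hat\varphi_s=I_{s,t}(\varphi\bar\xi+u\xi_\varphi)
-\int_s^t\hat\varphi\,d(K^+-K^-)
+\int_s^t\big((\nabla u+g)\cdot\nabla\varphi\big)(r,W_r)\,dr .
\]
Indeed, on intervals where $W\in\cV'$ this is Lemma \ref{ito} for a product. On
intervals where $W$ avoids the spatial support of $\varphi$, all terms vanish.
Finitely many intervals of these two kinds cover $[s,t]$.

Integrate this identity with respect to $\mathbb P^m$. All terms are integrable,
by (I2) and the bounds above. The forward and backward integrals in $W$ remain
martingales when $B$ is frozen, so they disappear. By the stochastic Fubini
theorem, the integral in $B$ becomes $\int_s^t\iota_r(h_r,\varphi_r)\cdot\dB_r$,
which is the meaning of the stochastic integral in \eqref{weak} on $\Gamma$.
Since $(u,\Delta\varphi)=-(\nabla u,\nabla\varphi)$, we obtain \eqref{weak}. This
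proves (b). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $[t_0,t_1]=[0,T]$ and $\cV$ relatively compact in $\cO$. In case (a), let
$\psi\in C_c^\infty(\cO)$ equal $1$ on $\cV$, and apply Theorem \ref{reg}(b) to
$z-\frac\kappa2\psi$ with margin $\kappa/2$. The last assertion of the corollary
follows from Theorem \ref{reg}(a). In case (b), let $\kappa$ range over the
positive rationals, and $z$ over a countable subset of $\cD_T$ which is dense in
$C([0,T]\times\overline\cV)$. The corresponding events $\Gamma$ cover $\Omega$ up
to a null set.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ito}]
By continuity it suffices to treat a fixed interval $[s,t]$ with rational
endpoints, on the event that the $R^i$ have finite variation on it. Write
$\hat w=X+X'+V$, where
\[
dX^i=(\hat Z^i+\hat G^i)\cdot dW,\qquad
dX'^i=-\hat G^i\cdot\dW-\hat H^i\cdot\dB,\qquad dV^i=dR^i-\hat F^i\,dr .
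\]
Here $X$ is a forward and $X'$ a backward continuous local martingale. Consider
an interval of a dyadic partition of $[s,t]$. Let $a$ and $a'$ be the values of
$\hat w$ at its left and right ends, and let $\Delta$ denote increments over it.
Expanding $\Phi$ and $\nabla\Phi$ at $a$, we get
\[
\begin{split}
\Phi(a')-\Phi(a)={}&\nabla\Phi(a)\cdot\Delta(X+V)+\nabla\Phi(a')\cdot\Delta X'\\
&+\tfrac12D^2\Phi(a)\big(\Delta(X+V),\Delta(X+V)\big)
-\tfrac12D^2\Phi(a)(\Delta X',\Delta X')\\
&+o\big(|\Delta X|^2+|\Delta X'|^2+|\Delta V|^2\big),
\end{split}
\]
uniformly over the partition as its mesh tends to zero. The products of
$\Delta X'$ with $\Delta(X+V)$ have cancelled.

The continuous process $\hat w$ is adapted to both filtrations. Hence, a.e.\
along a subsequence of partitions, the sums which are linear in $\Delta X$ and
$\Delta X'$ converge to forward and backward integrals. Those which are
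quadratic in $\Delta X$ or in $\Delta X'$ converge to integrals against the
brackets
\[
(\hat Z^i+\hat G^i)\cdot(\hat Z^j+\hat G^j)\,dr\qquad\text{and}\qquad
(\hat G^i\cdot\hat G^j+\hat H^i\cdot\hat H^j)\,dr,
\]
whose difference is $Q(\hat\xi^i,\hat\xi^j)\,dr$. On the event considered, $V$
is continuous with finite variation. So its first order sums converge to a
Stieltjes integral, and the second order sums containing $\Delta V$ tend to
zero. This proves \eqref{itof}.

For the last assertion, divide $[s,t]$ into finitely many intervals on each of
which either the $R^i$ have finite variation or $\hat w$ avoids $\supp\Phi$. On
the latter, all terms of \eqref{itof} vanish by (I3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
We use Lemma \ref{energy}, whose proof does not depend on the present
proposition. By (I3) we may suppose that $F,G,H$ vanish outside $\cO$. Put
$b=\frac12\Delta z+F+\dv G$, so that
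$z_t=z_T+\int_t^Tb_r\,dr+\int_t^TH_r\cdot\dB_r$ in $H^{-1}(\cO)$.

The Dirichlet heat semigroup $P^\cO_\eps$ maps $H^{-1}(\cO)$ boundedly into
$H_0^1(\cO)$. It is a strongly continuous contraction semigroup on each of
$H_0^1(\cO)$, $L^2(\cO)$ and $H^{-1}(\cO)$. Let
$(\varphi_i)\subset C_c^\infty(\cO)$ be an orthonormal basis of $H_0^1(\cO)$, and
let $\Pi_N$ be the orthogonal projection on its first $N$ vectors. Letting
$N\to\infty$ and then $\eps\to0$, we find operators
$S_n=\Pi_{N_n}P^\cO_{\eps_n}$ such that
\begin{gather*}
z^n:=S_nz\to z\ \text{ in }\HH_0,\qquad z_T^n\to z_T\ \text{ in }L^2,\qquad
H^n:=S_nH\to H\ \text{ in }\LL,\\
\tilde F^n:=S_nb-\tfrac12\Delta z^n\to F+\dv G\ \text{ in }
L^2(\Omega\times[0,T];H^{-1}(\cO)).
\end{gather*}
Each $z^n$ is a finite sum $\sum_ia^i_t\varphi_i(x)$, where the $a^i$ are real
backward It\^o processes with $\E\sup_t|a^i_t|^2<\infty$. So $z^n\in\cS_0$. Lemma
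\ref{ito}, applied to the products $a^i_t\varphi_i(W_t)$, shows that
$\hat z^n-I(\nabla z^n,\tilde F^n,0,H^n)$ is constant.

By the Riesz theorem, $\tilde F^n-F-\dv G=r^n-\Delta r^n$ in $\cO$, where
$r^n\to0$ in $\HH_0$. Put $F^n=F+r^n$ and $G^n=G-\nabla r^n$. Then
$F^n-\tilde F^n+\dv G^n=0$ in the sense of distributions on $\cO$. After
mollification in $x$ at scale $\eps$, this identity holds pointwise at distance
greater than $\eps$ from $\cO^c$. Apply \eqref{div}, and let $\eps\to0$ using
(I1). We find that $I(0,F^n-\tilde F^n,G^n,0)$ is constant on intervals
contained in $\hat\cO$. Hence so is $\hat z^n-I(\xi^n)$, where
\[
\xi^n=(\nabla z^n,F^n,G^n,H^n)\to\xi_z\quad\text{in }\LL .
\]
Lemma \ref{energy}, with $w=z^n-z^l$, $\xi=\xi^n-\xi^l$ and $\gamma=|\xi|$, shows
that $(z^n)$ is a Cauchy sequence in $\cS_0$. Its limit has continuous paths in
$L^2$ and equals $z$ a.e., so it is a version of $z$. By (I1), the constancy on
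intervals contained in $\hat\cO$ passes to the limit.
\end{proof}

\end{document}
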